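\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bO}{{\bf\Omega}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\bk}{{\bf k}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\vf}{\varphi}

\title[Boundedness in the $p$-adic Fuchs calculus]{A short proof of the Calder\'on-Vaillancourt estimate for the affine group of a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Calder\'on-Vaillancourt estimate of Gayral and Jondreville for the $p$-adic Fuchs calculus. The phase space carries an explicit Fourier basis which diagonalizes the operators defining the symbol class, and whose elements are quantized to operators of rank one. The estimate then reduces to Bessel's inequality. The argument requires less regularity of the symbol than the original one and gives a smaller constant.
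\end{abstract}

\maketitle

{\small{\bf Keywords:} Local fields, $p$-adic Fuchs calculus, Calder\'on-Vaillancourt estimate, Fourier series, Rank one operators}

\tableofcontents

\section{Introduction}

The $p$-adic Fuchs calculus was introduced by Gayral and Jondreville \cite{GJ}, as a step towards extending Rieffel's deformation theory \cite{Ri} beyond actions of $\R^d$. It is modelled on Unterberger's calculus for the real affine group \cite{Un} and is a non-Abelian relative of the $p$-adic Weyl calculus \cite{Be,Ha}. It has since been used to construct locally compact quantum groups \cite{Jo}. The central analytic fact about this calculus is an $L^2$-estimate in the spirit of Calder\'on and Vaillancourt \cite{CV}. The purpose of this note is to deduce that estimate from Fourier series on a compact Abelian group.

Let $\bk$ be a non-Archimedean local field whose residue field has odd cardinality $q$. The calculus associates with a distribution $F$ on the phase space $X_n=U_n\ltimes\Gamma_n$ an operator $\bO_\theta(F)$ acting on functions on the compact group $U_n$ of principal units of order $n$. Regularity of symbols is measured by convolution operators $J^s$ built from a weight $\mu_0$ on $\bk$. (All definitions are recalled below.) The main result of \cite{GJ}, Theorem 4.12 there, says that $\bO_\theta$ is continuous from the associated symbol space $\CB(X_n)$ to the bounded operators on $L^2(U_n)$, with
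\begin{equation}
\label{old}
\|\bO_\theta(F)\|\leq\big(q^n+\|\mu_0^{s+1}\|_1\big)\,\|J^{-s}F\|_\infty,\qquad s<-2.
\end{equation}
The proof in \cite{GJ}, the only one we are aware of, follows Unterberger's coherent states method. It uses the square integrability of a representation of the covariance group, a convolution identity for the distributions defining $J^s$, support and decay estimates for the Wigner functions of coherent states, and the Schur test.

Our proof needs none of these. For a character $\chi$ of $U_n$ and $\xi\in\Gamma_n$, consider the symbol $b_{\chi,\xi}$ whose value at $(u,[t])$ is $\chi(u)$ if $[ut]=\xi$, and zero otherwise. These symbols form a basis of the test functions, and two short computations give
$$
J^s\,b_{\chi,\xi}=|\chi|^s\,b_{\chi,\xi}\qquad\mbox{and}\qquad
\bO_\theta(b_{\chi,\xi})=|e_{\chi,\xi}\rangle\langle e_{\overline\chi,\xi}|.
$$
Here $|\chi|$ measures the conductor of $\chi$, and $(e_{\chi,\xi})_{\xi\in\Gamma_n}$ is an orthonormal basis of $L^2(U_n)$ for each fixed $\chi$. The first identity makes the coefficients of a regular symbol summable in $\chi$. The second one lets Bessel's inequality take care of the sum over $\xi$. The outcome is
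\begin{equation}
\label{new}
\|\bO_\theta(F)\|\leq q^{-n}\,\|\mu_0^{s}\|_1\,\|J^{-s}F\|_\infty,\qquad s<-1,
\end{equation}
which contains \eqref{old} because $\mu_0\geq1$.

The general strategy is classical. Splitting a symbol into elementary ones goes back at least to Coifman and Meyer \cite{CM}, and the norm that we really control is of Sj\"ostrand's type \cite{GS,Sj}. The closest precedent is the $L^2$-estimate of Ruzhansky and Turunen on the torus \cite[Theorem 9.1]{RT}, obtained by a Fourier expansion in the compact variable and with no regularity in the discrete one. An analogous estimate on $\mathbb Z_p$ is \cite[Proposition 4.12]{VR}. These results concern quantizations on Abelian phase spaces and are not used here. Our contribution is the observation that, in the coordinates $(u,[ut])$ and with multiplicative characters, such an expansion is adapted both to $J^s$ and to the Fuchs quantization. From \cite{GJ} we take the definitions, together with two elementary facts that we prove again (Lemmas \ref{iso} and \ref{wigner}).

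Section \ref{prelim} fixes the notation and introduces the basis $b_{\chi,\xi}$. In Section \ref{fuchs} we recall the quantization map and evaluate it on this basis. In Section \ref{main} we diagonalize $J^s$ and prove \eqref{new}.

\section{Preliminaries}
\label{prelim}

\subsection{The field and the phase space}
Throughout, $\bk$ is a non-Archimedean local field with absolute value $|.|_\bk$, ring of integers $\CO_\bk$ and uniformizer $\varpi$, and $|\varpi|_\bk=q^{-1}$. As in \cite{GJ}, we exclude characteristic $2$ and the extensions of $\Q_2$, which amounts to assuming $|2|_\bk=1$. We fix an integer $n\geq1$ and put $U_m:=1+\varpi^m\CO_\bk$ for $m\geq n$. The cosets $uU_m=u+\varpi^m\CO_\bk$ of $U_m$ in $U_n$ are the balls of radius $q^{-m}$, and there are $q^{m-n}$ of them. The Haar measure of $\bk$ is normalized by ${\rm Vol}(\CO_\bk)=1$. Its restriction to the compact Abelian group $U_n$ is a Haar measure of mass $q^{-n}$, and is therefore invariant under inversion.

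The phase space is the group $X_n:=U_n\ltimes\Gamma_n$, where $\Gamma_n:=\bk/\varpi^{-n}\CO_\bk$ and
$$
(u,[t]).(u',[t'])=(uu',[u'^{-1}t+t']).
$$
It is equipped with the product of the measure of $U_n$ and the counting measure of $\Gamma_n$. An element $\xi\in\Gamma_n$ is confused with one of its representatives in $\bk$ whenever the choice is immaterial.

We write $\CD$ for spaces of locally constant compactly supported functions, $\CD'$ for their duals, and $\langle\,.\,|\,.\,\rangle$ for the bilinear pairing. Each space $\CD$ is an inductive limit of finite dimensional spaces, so that all linear maps on it are continuous. Inner products $\langle\,.\,,.\,\rangle$ are antilinear in the first variable. Functions on $U_n$ are extended by zero to $\bk$.

Fix a character $\Psi$ of $\bk$, trivial on $\CO_\bk$ and non-trivial on $\varpi^{-1}\CO_\bk$. Fix also a unit $\theta\in\CO_\bk^\times$, and set $\Psi_\theta(t):=\Psi(\theta t)$ and $\CF_\bk h(t):=\int_\bk h(x)\Psi(xt)\,dx$. We use three standard facts of Fourier analysis on $\bk$.
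\begin{enumerate}
\item[(a)] For $h\in\CD(\bk)$, we have $\CF_\bk h\in\CD(\bk)$ and $\int_\bk\CF_\bk h(t)\,\overline\Psi(xt)\,dt=h(x)$.
\item[(b)] If $h\in\CD(\bk)$ is invariant under translation by $\varpi^m\CO_\bk$, then $\CF_\bk h(t)=0$ for $|t|_\bk>q^m$.
\item[(c)] The map $\xi\mapsto[z\mapsto\Psi_\theta(z\xi)]$ identifies $\Gamma_n$ with the dual group of $\varpi^n\CO_\bk$.
\end{enumerate}

The assumption $|2|_\bk=1$ enters only through the next lemma (cf.\ \cite[Proposition 2.2]{GJ}).

\begin{lem}
\label{iso}
The maps $U_n\to U_n$, $u\mapsto u^2$, and $\phi:U_n\to\varpi^n\CO_\bk$, $u\mapsto u-u^{-1}$, are measure preserving isometric bijections.
\end{lem}

\begin{proof}
In the identities $u^2-v^2=(u-v)(u+v)$ and $\phi(u)-\phi(v)=(u-v)(1+u^{-1}v^{-1})$, the last factors lie in $2+\varpi^n\CO_\bk$ and are thus units. So both maps are isometries between balls of radius $q^{-n}$. For every $m\geq n$, such an isometry induces an injection, hence a bijection, between the $q^{m-n}$ sub-balls of radius $q^{-m}$ on either side. It therefore preserves the measure and has dense image. By compactness it is onto.
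\end{proof}

In particular, squaring is an automorphism of $U_n$. Its inverse is denoted by $x\mapsto x^{1/2}$.

\subsection{A basis of test functions}
Let $\widehat U_n$ be the group of continuous characters of $U_n$. Every such character is trivial on some $U_m$.

\begin{dfn}
For $\chi\in\widehat U_n$ and $\xi\in\Gamma_n$, we define a function on $X_n$ by
$$
b_{\chi,\xi}(u,[t]):=\begin{cases}\chi(u)&\mbox{if }[ut]=\xi,\\ 0&\mbox{otherwise.}\end{cases}
$$
\end{dfn}

The map $(u,[t])\mapsto(u,[ut])$ is a measure preserving homeomorphism of $X_n$, and in these coordinates $b_{\chi,\xi}$ is $\chi\otimes\delta_\xi$. Thus $b_{\chi,\xi}\in\CD(X_n)$, $\|b_{\chi,\xi}\|_1=q^{-n}$ and $\overline{b_{\chi,\xi}}=b_{\overline\chi,\xi}$. Moreover, a test function vanishes for all but finitely many values of $[ut]$, and for each of these it factors through a finite quotient of $U_n$. Fourier inversion on finite Abelian groups then gives
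\begin{equation}
\label{expansion}
f=q^n\sum_{\chi,\xi}\langle b_{\chi,\xi}|f\rangle\;\overline{b_{\chi,\xi}},\qquad f\in\CD(X_n),
\end{equation}
with finitely many non-zero terms. Accordingly, we define the coefficients of $F\in\CD'(X_n)$ by
$$
\widehat F(\chi,\xi):=q^n\big\langle F\big|\overline{b_{\chi,\xi}}\big\rangle,
$$
and pairing \eqref{expansion} with $F$ yields the finite sum
\begin{equation}
\label{pairing}
\langle F|f\rangle=\sum_{\chi,\xi}\widehat F(\chi,\xi)\,\langle b_{\chi,\xi}|f\rangle,\qquad f\in\CD(X_n).
\end{equation}

\section{The $p$-adic Fuchs calculus}
\label{fuchs}

\subsection{The quantization map}
The calculus of \cite{GJ} is generated by the unitary operators on $L^2(U_n)$
$$
\Omega_\theta(u,[t])\vf(x):=\Psi_\theta\big(\phi(ux^{-1})t\big)\,\vf(u^2x^{-1}),\qquad (u,[t])\in X_n.
$$
Their matrix coefficients $W_{\psi,\vf}(u,[t]):=\langle\psi,\Omega_\theta(u,[t])\vf\rangle$ are the Wigner functions. The following fact (cf.\ \cite[Lemma 3.4]{GJ}) is what allows distributions as symbols.

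\begin{lem}
\label{wigner}
If $\psi,\vf\in\CD(U_n)$, then $W_{\psi,\vf}\in\CD(X_n)$.
\end{lem}

\begin{proof}
Choose $m\geq n$ such that $\psi$ and $\vf$ are $U_m$-invariant. The substitution $x=uv^{-1}$ gives
$$
W_{\psi,\vf}(u,[t])=\int_{U_n}\overline\psi(uv^{-1})\,\vf(uv)\,\Psi_\theta\big(\phi(v)t\big)\,dv,
$$
which is $U_m$-invariant in $u$. By Lemma \ref{iso}, in the variable $z=\phi(v)$ this is the Fourier transform at $\theta t$ of a function invariant under $\varpi^m\CO_\bk$. By (b), it vanishes for $|t|_\bk>q^m$.
\end{proof}

\begin{dfn}
For $F\in\CD'(X_n)$, the operator $\bO_\theta(F):\CD(U_n)\to\CD'(U_n)$ is given by
$$
\langle\psi,\bO_\theta(F)\vf\rangle:=q^n\,\langle F|W_{\psi,\vf}\rangle,\qquad \psi,\vf\in\CD(U_n),
$$
where the left hand side stands for $\langle\bO_\theta(F)\vf|\overline\psi\rangle$.
\end{dfn}

Since $|\theta|_\bk=1$, this is the quantization map of \cite[Proposition 3.5]{GJ}.

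\subsection{The quantization of the basis}
For $\chi\in\widehat U_n$ and $\xi\in\Gamma_n$, set
$$
e_{\chi,\xi}(x):=q^{n/2}\,\chi(x^{1/2})\,\Psi_\theta\big((x^{-1}-1)\xi\big),\qquad x\in U_n.
$$
The map $x\mapsto x^{-1}-1$ is a measure preserving bijection from $U_n$ to $\varpi^n\CO_\bk$, and the factor $\chi(x^{1/2})$ has modulus one. So (c) shows that, \emph{for each fixed $\chi$, the family $(e_{\chi,\xi})_{\xi\in\Gamma_n}$ is an orthonormal basis of $L^2(U_n)$.}

We come to the key identity. It rests on the change of variable by which operator kernels are computed in \cite[Lemma 3.6]{GJ}.

\begin{prop}
\label{rankone}
For $\chi\in\widehat U_n$, $\xi\in\Gamma_n$ and $\psi,\vf\in\CD(U_n)$, we have
$$
q^n\,\langle b_{\chi,\xi}|W_{\psi,\vf}\rangle=\langle\psi,e_{\chi,\xi}\rangle\,\langle e_{\overline\chi,\xi},\vf\rangle.
$$
In other words, $\bO_\theta(b_{\chi,\xi})$ is the rank one operator $|e_{\chi,\xi}\rangle\langle e_{\overline\chi,\xi}|$.
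\end{prop}

\begin{proof}
The function $b_{\chi,\xi}$ is supported on the points $(u,[u^{-1}\xi])$, so the left hand side equals
$$
q^n\int_{U_n\times U_n}\chi(u)\,\overline\psi(x)\,\Psi_\theta\big(\phi(ux^{-1})u^{-1}\xi\big)\,\vf(u^2x^{-1})\,du\,dx.
$$
For fixed $x$, substitute $y=u^2x^{-1}$, which preserves the measure by Lemma \ref{iso}. Then
$$
\chi(u)=\chi(x^{1/2})\,\chi(y^{1/2})\qquad\mbox{and}\qquad\phi(ux^{-1})u^{-1}=x^{-1}-y^{-1}.
$$
The variables separate, and the expression becomes
\[
\int_{U_n\times U_n}\overline\psi(x)\,e_{\chi,\xi}(x)\,\overline{e_{\overline\chi,\xi}(y)}\,\vf(y)\,dy\,dx.\qedhere
\]
\end{proof}

\section{The Calder\'on-Vaillancourt estimate}
\label{main}

\subsection{The symbol space}
Let $\mu_0(t):=\max(1,|\varpi^nt|_\bk)$. For $s\in\R$, the operator $J^s$ of \cite{GJ} is the right convolution by the distribution $\kappa_s:=\CF_\bk(\overline\Psi\mu_0^s)$ on $U_n$. Explicitly, for $h\in\CD(U_n)$ and $f\in\CD(X_n)$,
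$$
\langle\kappa_s|h\rangle=\int_\bk\mu_0^s(t)\,\overline\Psi(t)\,\CF_\bk h(t)\,dt,\qquad
J^sf(u,[t])=\big\langle\kappa_s\,\big|\,v\mapsto f\big((u,[t]).(v,[0])\big)\big\rangle.
$$

For $\chi\in\widehat U_n$, put $|\chi|:=q^j$, where $j\geq0$ is the least integer such that $\chi$ is trivial on $U_{n+j}$. Exactly $q^j$ characters satisfy $|\chi|\leq q^j$, while the set $\{\mu_0\leq q^j\}$ has measure $q^{n+j}$. Consequently,
\begin{equation}
\label{count}
\sum_{\chi\in\widehat U_n}|\chi|^s=q^{-n}\,\|\mu_0^s\|_1=1+\sum_{j\geq1}(q^j-q^{j-1})\,q^{js}=\frac{1-q^s}{1-q^{s+1}},\qquad s<-1.
\end{equation}

The next lemma comes down to the usual vanishing property of Gauss sums.

\begin{lem}
\label{eigen}
For $s\in\R$, $\chi\in\widehat U_n$ and $\xi\in\Gamma_n$, we have $J^sb_{\chi,\xi}=|\chi|^s\,b_{\chi,\xi}$.
\end{lem}

\begin{proof}
Right translation by $(v,[0])$ sends $(u,[t])$ to $(uv,[v^{-1}t])$. It leaves $[ut]$ unchanged, and so it multiplies $b_{\chi,\xi}$ by $\chi(v)$. Hence $J^sb_{\chi,\xi}=\langle\kappa_s|\chi\rangle\,b_{\chi,\xi}$.

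Write $|\chi|=q^j$. By (b), $\CF_\bk\chi(t)=0$ for $|t|_\bk>q^{n+j}$. If $j\geq1$, then also $\CF_\bk\chi(t)=0$ for $|t|_\bk\leq q^{n+j-1}$, because $x\mapsto\Psi(xt)$ is then constant on each coset of $U_{n+j-1}$, whereas $\chi$ has integral zero there. Thus $\mu_0=|\chi|$ on the support of $\CF_\bk\chi$, and (a) gives
\[
\langle\kappa_s|\chi\rangle=|\chi|^s\int_\bk\overline\Psi(t)\,\CF_\bk\chi(t)\,dt=|\chi|^s\,\chi(1)=|\chi|^s.\qedhere
\]
\end{proof}

By \eqref{expansion} and $|\overline\chi|=|\chi|$, it follows that $J^s$ preserves $\CD(X_n)$ and is symmetric for the bilinear pairing. It thus extends to $\CD'(X_n)$ by transposition, and
\begin{equation}
\label{multiplier}
\widehat{J^sF}(\chi,\xi)=|\chi|^s\,\widehat F(\chi,\xi),\qquad F\in\CD'(X_n),\ s\in\R.
\end{equation}
The symbol space of \cite{GJ} is
$$
\CB(X_n):=\big\{F\in\CD'(X_n)\,:\,J^jF\in L^\infty(X_n)\mbox{ for all }j\in\N\big\},
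$$
with the topology given by the seminorms $\|J^jF\|_\infty$.

\begin{cor}
\label{decay}
If $s\in\R$, $F\in\CD'(X_n)$ and $J^{-s}F\in L^\infty(X_n)$, then
$$
|\widehat F(\chi,\xi)|\leq|\chi|^s\,\|J^{-s}F\|_\infty,\qquad\chi\in\widehat U_n,\ \xi\in\Gamma_n.
$$
For $F\in\CB(X_n)$, the hypothesis holds for every $s\in\R$.
\end{cor}

\begin{proof}
Since $\|b_{\chi,\xi}\|_1=q^{-n}$, the coefficients of a bounded function are bounded by its sup-norm. Applied to $J^{-s}F$, this gives the inequality, in view of \eqref{multiplier}.

Now let $F\in\CB(X_n)$ and $s\in\R$, and choose $j\in\N$ with $s+j>1$. By \eqref{pairing}, \eqref{multiplier}, the inequality just proved (with exponent $-j$) and the identity $\sum_\xi|b_{\chi,\xi}|=1$, we get
$$
|\langle J^{-s}F|f\rangle|\leq\|J^jF\|_\infty\Big(\sum_\chi|\chi|^{-s-j}\Big)\|f\|_1,\qquad f\in\CD(X_n).
$$
The sum is finite by \eqref{count}, so $J^{-s}F\in L^\infty(X_n)$.
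\end{proof}

\subsection{The main estimate}
It remains to put the two computations together.

\begin{thm}
\label{CVthm}
Let $\theta\in\CO_\bk^\times$, $s<-1$, and let $F\in\CD'(X_n)$ satisfy $J^{-s}F\in L^\infty(X_n)$. Then $\bO_\theta(F)$ extends to a bounded operator on $L^2(U_n)$, and
$$
\|\bO_\theta(F)\|\leq q^{-n}\,\|\mu_0^s\|_1\,\|J^{-s}F\|_\infty=\frac{1-q^s}{1-q^{s+1}}\,\|J^{-s}F\|_\infty.
$$
In particular, $\bO_\theta$ maps $\CB(X_n)$ continuously into $\CB(L^2(U_n))$, and for all $F\in\CB(X_n)$ and $s<-2$,
$$
\|\bO_\theta(F)\|\leq\big(q^n+\|\mu_0^{s+1}\|_1\big)\,\|J^{-s}F\|_\infty<\infty.
$$
\end{thm}

\begin{proof}
Let $\psi,\vf\in\CD(U_n)$. Applying \eqref{pairing} to the test function $q^nW_{\psi,\vf}$ and using Proposition \ref{rankone}, we obtain the finite sum
$$
\langle\psi,\bO_\theta(F)\vf\rangle=\sum_{\chi,\xi}\widehat F(\chi,\xi)\,\langle\psi,e_{\chi,\xi}\rangle\,\langle e_{\overline\chi,\xi},\vf\rangle.
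$$
For fixed $\chi$, the Cauchy-Schwarz and Bessel inequalities give
$$
\sum_\xi|\langle\psi,e_{\chi,\xi}\rangle|\,|\langle e_{\overline\chi,\xi},\vf\rangle|\leq\|\psi\|_2\,\|\vf\|_2.
$$
Hence, by Corollary \ref{decay},
$$
|\langle\psi,\bO_\theta(F)\vf\rangle|\leq\Big(\sum_\chi|\chi|^s\Big)\,\|J^{-s}F\|_\infty\,\|\psi\|_2\,\|\vf\|_2.
$$
The first estimate follows from \eqref{count} and the density of $\CD(U_n)$ in $L^2(U_n)$. Its case $s=-2$ gives continuity on $\CB(X_n)$. The last estimate follows because $q^{-n}\mu_0^s\leq\mu_0^{s+1}$, and its right hand side is finite by Corollary \ref{decay} and \eqref{count}.
\end{proof}

\begin{rmk}
{\rm The constant in the first estimate does not depend on $n$, and for $s\leq-2$ it is at most $1+q^{-1}$. It cannot be taken below $1$, since the constant symbol $1$ is fixed by $J^{-s}$ and is quantized to the identity. We do not claim that the range $s<-1$ is optimal.}
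\end{rmk}

\end{document}
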